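\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\p}{\partial}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}

\title{Harmonic maps of prescribed degree from $S^n$ into long ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We study smooth harmonic maps from the round sphere $S^n$ into an $n$-dimensional ellipsoid of revolution.
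  For $n \geq 3$ and a long ellipsoid, Smith showed that there is no rotationally symmetric harmonic map of degree one.
  We prove that, when $n \geq 4$ is even, every non-zero degree, including degree one, is nevertheless attained by infinitely many harmonic maps, whatever the length of the ellipsoid.
  When $n$ is odd we prove the same for all but finitely many degrees.
\end{abstract}

\maketitle

\section{Introduction}
This paper solves, in every even dimension, the existence problem for harmonic maps from a round sphere into an ellipsoid of revolution.
The case of most interest is that of maps of degree one into a long ellipsoid, where the natural symmetric candidates do not exist.
In odd dimensions our method gives all but finitely many degrees, and we explain below where it stops.

We begin with the setting.
Let $n \geq 3$ and $p := n - 3$, and write the points of $\R^{n+1}$ as $(z, y, x) \in \CC \times \R \times \R^{p+1}$.
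Our domain is the round unit sphere $S^n$.
Our target is
\begin{equation*}
  \cE^n_L := \left\{ (z, y, x) : |z|^2 + L^{-2} y^2 + |x|^2 = 1 \right\}, \text{ where } L > 0,
\end{equation*}
with the metric induced from $\R^{n+1}$.
We write a map $u : S^n \rightarrow \cE^n_L$ as $u = (U_1, L U_2, U_3)$, so that $U = (U_1, U_2, U_3)$ satisfies $|U| = 1$.
With $d_1 = d_3 := 1$ and $d_2 := L^2$, the Dirichlet energy of $u$ is
\begin{equation*}
  Q[U] := \int_{S^n} |\nabla U|_L^2, \text{ where } |Y|_L^2 := \sum_{i=1}^3 d_i |Y_i|^2.
\end{equation*}
The map $u$ is harmonic if and only if there is a function $V$ such that
\begin{equation}\label{eq:System}
  -d_i \Delta U_i = V U_i \text{ for } i \in \{1, 2, 3\}.
\end{equation}
In this case we also call $U$ harmonic.
Since $\Delta |U|^2 = 0$, we must have
\begin{equation}\label{eq:Potential}
  V = \frac{|\nabla U|^2}{m(U)}, \text{ where } m(U) := \sum_{i=1}^3 d_i^{-1} |U_i|^2.
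\end{equation}

Eells and Sampson~\cite{ES64} asked which homotopy classes contain a harmonic map.
For $\cE^n_L$ this was first considered by Smith~\cite[Section 9]{Smith75}.
In dimension two there is a conformal, and hence harmonic, diffeomorphism $S^2 \rightarrow \cE^2_L$ for every $L$.
For $n \geq 3$, however, Smith found that there is no rotationally symmetric harmonic map of degree one once $L$ is large.
Lemma~\ref{lem:Smith} below shows that $L \geq 4$ suffices.
As far as we know, it has since remained open whether this homotopy class contains any harmonic map at all.

Later work on ellipsoids, such as that of Baldes~\cite{Baldes84}, Eells and Ratto~\cite{ER90, ER93}, and Branding and Siffert~\cite{BS22}, reduces the problem to an ODE\@.
The resulting existence theorems carry conditions on the ratio of the axes.
Eells and Ferreira~\cite{EF91} represent every homotopy class by a harmonic map, but only after a conformal change of the metric on the domain.

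It is useful to compare with the round target $L = 1$.
There degree one is represented by the identity, and Smith~\cite{Smith75} represented every degree for $n \leq 7$.
Very recently the restriction on $n$ was removed by Fu, Hong, and Wang~\cite{FHW26}, and also in~\cite{Round26}.
Those constructions work near a singular harmonic map, the radial extension of a rational map on the two-spheres normal to a great $S^{n-3}$.
The possible singularities along this $S^{n-3}$ are cones over harmonic two-spheres.
In a round three-sphere all of these lie in equators~\cite{Almgren66}.
A long three-dimensional ellipsoid contains many non-planar minimal spheres, and their number is unbounded as $L \rightarrow \infty$, see Bettiol and Piccione~\cite{BP21}.
The main difficulty for us is to rule out singularities modelled on such spheres, for which we have no formulas.

For maps of degree $k \geq 1$ we use the ansatz
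\begin{equation}\label{eq:Ansatz}
  U(z, y, x) = \left( a \, e^{ik\theta}, \, b, \, f \frac{x}{|x|} \right), \text{ where } z = |z| e^{i\theta}.
\end{equation}
Here $a$, $b$, and $f$ depend only on $(|z|, y)$.
The functions $a$ and $f$ are even in $y$, and $b$ is odd.
Both $a$ and $b$ are real, and we keep them in the cone $a \geq 0$, $yb \geq 0$.

The parity of $n$ enters through $f$.
If $n$ is even then $\R^{p+1}$ is a complex vector space, and we allow $f$ to be \emph{complex}.
On any cone that can occur as a singularity, $f$ takes its values in a real line.
The perpendicular line is then available for variations, and we show that it always makes the cone unstable.
So no classification of the cones is needed.
This leads to our main result, in which $A_L$ denotes the area of the surface $\cE^2_L := \cE^n_L \cap \{x = 0\}$.

\begin{theorem}\label{thm:Even}
  Let $n \geq 4$ be even and $L > 0$.
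  For each integer $k \neq 0$ there is a sequence of smooth harmonic maps $S^n \rightarrow \cE^n_L$ of degree $k$ whose energies are strictly increasing and converge to $|k| A_L |S^{n-2}|$.
  In particular, every map from $S^n$ into $\cE^n_L$ is homotopic to a smooth harmonic map.
\end{theorem}

Thus, in even dimensions, the obstruction found by Smith is caused by rotational symmetry and not by the homotopy class.

When $n$ is odd $f$ has to be real, and the extra direction is lost.
We can still destabilise the cones if the degree is large, or if the ellipsoid is not long.

\begin{theorem}\label{thm:Odd}
  For each $L > 0$ there is a $k_0(L) \in \N$, with $k_0(L) = 1$ for $L \leq 1$, such that the following holds.
  If $n \geq 3$ is odd and $|k| \geq k_0(L)$, then there is a sequence of smooth harmonic maps $S^n \rightarrow \cE^n_L$ of degree $k$ whose energies are strictly increasing and converge to $|k| A_L |S^{n-2}|$.
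\end{theorem}

For $L = 1$ these theorems are contained in~\cite{FHW26}.
We do not settle the case in which $n$ is odd, $L > 1$, and $0 < |k| < k_0(L)$, see Remark~\ref{rem:Odd}.

Several ingredients of the proof come from elsewhere.
Corlette and Wald~\cite{CW01} observed that a reflection which fixes a singular map of infinite index produces infinitely many critical points.
This was their explanation of the maps found by Bizo\'n and Chmaj~\cite{BC97}.
Our singular map is the ellipsoidal version of the one in~\cite{FHW26, Round26}.
Like Karpukhin and Stern~\cite{KS24}, we first construct critical points of bounded Morse index for a penalised energy of the type used by Chen and Struwe~\cite{CS89}.
The use of a stability inequality and capacity to exclude concentration of energy goes back to Hong and Wang~\cite{HW99}.

The paper is arranged as follows.
Section~\ref{sect:Prelims} sets up the equivariant maps, the singular map, and our notion of an unstable cone.
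In Section~\ref{sect:Penalised} we construct critical points of the penalised energy.
In Section~\ref{sect:NonVanishing} we show that $a$ and $b$ do not degenerate at high levels.
This rules out collapse onto the equator of the ellipsoid.
In Section~\ref{sect:AwayFromSigma} we remove the penalty away from a great $S^{n-3}$.
Section~\ref{sect:Unstable} proves the instability of the cones, and is the only place where the hypotheses on $n$, $L$, and $k$ are needed.
Theorems~\ref{thm:Even} and~\ref{thm:Odd} are proved in Section~\ref{sect:Smooth}.

{\bf Notation.}
The letters $c$ and $C$ stand for positive constants which may change from line to line.
They may depend on $n$, $k$, and $L$, but never on the penalty parameter $\eps$.
Inner products are real, also on $\CC$.
Integrals without a stated domain are over $S^n$.

\section{Preliminaries}\label{sect:Prelims}
Composing with a reflection of the target changes the sign of the degree, so from now on $k \geq 1$.

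If $n$ is even we set $\F := \CC$, identify $\R^{p+1}$ with $\CC^{(p+1)/2}$, and let $\Gamma$ be its unitary group.
If $n$ is odd we set $\F := \R$ and $\Gamma := O(p+1)$.
Let $G_0 := O(2) \times O(1)$ act on $(z, y)$, and set $G := G_0 \times \Gamma$.
We let $G$ act on the target as it does on the domain, except that rotation of $z$ through $\theta$ acts as rotation through $k\theta$.
The $G$-equivariant maps are exactly those of the form~\eqref{eq:Ansatz} with $f$ taking values in $\F$.

Let $H = H_1 \oplus H_2 \oplus H_3$ be the space of equivariant maps in $W^{1,2}(S^n; \R^{n+1})$, split into its three components.
Its elements have mean zero, so $Q^{1/2}$ is a Hilbert norm on $H$.
We write $Q(\cdot, \cdot)$ for the inner product, and define the closed convex cone
\begin{equation*}
  \cK := \{ U \in H : a \geq 0 \text{ and } yb \geq 0 \}.
\end{equation*}
By averaging over $G$, an equivariant map solves~\eqref{eq:System} with an invariant $V$ as soon as it does so against equivariant test maps.

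We use the coordinates $(z, y) = \omega \sin s$ and $x = \xi \cos s$, where $\omega \in S^2$, $\xi \in S^p$, and $s \in [0, \pi/2]$.
Thus $s$ is the distance to the $G$-orbit
\begin{equation*}
  \Sigma := \{ z = 0, \ y = 0 \} \subset S^n,
\end{equation*}
which has codimension three.
The \emph{profile} of $U \in H$ is $Z := (U_1, U_2, f)$.
We regard it as a $G_0$-equivariant function of $w := s\omega \in \R^3$ with values in $\CC \times \R \times \F$.
We have
\begin{equation}\label{eq:ReducedEnergy}
  Q[U] = |S^p| \int_0^{\pi/2} \int_{S^2} \left( |\p_s Z|_L^2 + \frac{|\nabla_\omega Z|_L^2}{\sin^2 s} + \frac{p |f|^2}{\cos^2 s} \right) \sin^2 s \, \cos^p s \, d\omega \, ds,
\end{equation}
and~\eqref{eq:System} becomes
\begin{equation}\label{eq:ReducedSystem}
  -d_i \left( \p_s^2 + (2 \cot s - p \tan s) \p_s + \frac{\Delta_\omega}{\sin^2 s} \right) Z_i + \delta_{i3} \frac{p Z_3}{\cos^2 s} = V Z_i.
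\end{equation}

By a \emph{link} we mean a smooth $G_0$-equivariant map $\Phi = (a e^{ik\theta}, b, f) : S^2 \rightarrow \CC \times \R \times \F$ with $|\Phi| = 1$, $a \geq 0$, and $yb \geq 0$, which solves
\begin{equation}\label{eq:Link}
  -d_i \Delta_\omega \Phi_i = W \Phi_i, \text{ where } W = \frac{|\nabla \Phi|^2}{m(\Phi)}.
\end{equation}
We call a link \emph{unstable} if there is an equivariant Lipschitz map $\psi : S^2 \rightarrow \CC \times \R \times \F$ with $\ip{\psi}{\Phi} = 0$ and
\begin{equation}\label{eq:Unstable}
  I[\psi] := \int_{S^2} \left( |\nabla \psi|_L^2 + \frac{1}{4} |\psi|_L^2 - W |\psi|^2 \right) < 0.
\end{equation}
The number $1/4$ is the constant in Hardy's inequality on $\R^3$.
Its role is explained by the next lemma.

\begin{lemma}\label{lem:InfiniteIndex}
  Let $U$ be a smooth equivariant harmonic map on $S^n \setminus \Sigma$ with profile $Z$.
  Suppose that $r_i \searrow 0$ and $Z(r_i w) \rightarrow \Phi(w/|w|)$ in $C^1_{\mathrm{loc}}(\R^3 \setminus \{0\})$, where $\Phi$ is an unstable link.
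  Then there are infinitely many Lipschitz maps $Y \in H$, with disjoint compact supports in $\{0 < s < \pi/4\}$, such that $\ip{Y}{U} = 0$ and $Q[Y] < \int V |Y|^2$.
\end{lemma}

\begin{proof}
  Take $\psi$ as in~\eqref{eq:Unstable} and a non-zero $\chi \in C_c^\infty(\R)$.
  Set
  \begin{equation*}
    X(w) := |w|^{-1/2} \, \chi\left(T^{-1} \log |w|\right) \psi(w/|w|).
  \end{equation*}
  For large $T$ we have
  \begin{equation}\label{eq:ConeForm}
    \int_{\R^3} \left( |\nabla X|_L^2 - \frac{W}{|w|^2} |X|^2 \right)
    = T I[\psi] \int_\R \chi^2 + \frac{1}{T} \int_\R (\chi')^2 \int_{S^2} |\psi|_L^2 < 0.
  \end{equation}
  With $Z^i(w) := Z(r_i w)$, the maps $X^i := X - \ip{X}{Z^i} Z^i$ converge to $X$ in $W^{1,\infty}$.
  Let $Y^i \in H$ have the profile $X^i(w/r_i)$, so that $\ip{Y^i}{U} = 0$.
  By~\eqref{eq:Potential}, $r_i^2 V(r_i w) \rightarrow W/|w|^2$ locally uniformly.
  Hence, by~\eqref{eq:ReducedEnergy}, $r_i^{-1} (Q[Y^i] - \int V |Y^i|^2)$ converges to $|S^p|$ times the left hand side of~\eqref{eq:ConeForm}.
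  A subsequence of the $Y^i$ has disjoint supports.
\end{proof}

For any link the function $a = |\Phi_1|$ is Lipschitz.
Testing the first equation of~\eqref{eq:Link} with $\Phi_1$, and using $|z| \leq 1$ on $S^2$, gives
\begin{equation}\label{eq:KeyInequality}
  \int_{S^2} \left( |\nabla a|^2 + \frac{1}{4} a^2 - W a^2 \right) = \int_{S^2} \left( \frac{1}{4} - \frac{k^2}{|z|^2} \right) a^2 < 0, \text{ unless } a \equiv 0.
\end{equation}

We now construct the singular map.
On $S^2$ we use the conformal coordinates $\omega = (e^{i\theta} \sech \tau, \tanh \tau)$.

\begin{lemma}\label{lem:Meridian}
  Every equivariant $v \in W^{1,2}(S^2; \CC \times \R)$ with $|v| = 1$ satisfies $\int_{S^2} |\nabla v|_L^2 \geq 2k A_L$.
  Equality holds for a map $\varphi$ such that $(\varphi, 0)$ is a link.
\end{lemma}

\begin{proof}
  Write $v = (a(\tau) e^{ik\theta}, b(\tau))$.
  Finite energy gives $a \in W^{1,2}(\R)$, so $|b(\tau)| \rightarrow 1$ as $\tau \rightarrow \pm\infty$.
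  Being odd and continuous, $b$ takes every value in $(-1, 1)$.
  Since $a a_\tau = -b b_\tau$, we have
  \begin{align*}
    \int_{S^2} |\nabla v|_L^2
    &= 2\pi \int_\R \left( a_\tau^2 + L^2 b_\tau^2 + k^2 a^2 \right) d\tau
    \\
    &\geq 4\pi k \int_\R \left( b^2 + L^2 (1 - b^2) \right)^{1/2} |b_\tau| \, d\tau
    \geq 2k A_L.
  \end{align*}
  Equality holds if $a = (1 - b^2)^{1/2}$ and
  \begin{equation*}
    b_\tau = k (1 - b^2) \left( b^2 + L^2 (1 - b^2) \right)^{-1/2}, \quad b(0) = 0.
  \end{equation*}
  The corresponding map into $\cE^2_L$ is continuous, and it is conformal away from the poles.
  It is therefore a holomorphic map of Riemann surfaces for a suitable orientation, and so it is smooth and harmonic.
\end{proof}

We define $U_\star := (\varphi(\omega), 0) \in H_1 \oplus H_2$.
It is a smooth harmonic map on $S^n \setminus \Sigma$, and we denote its potential~\eqref{eq:Potential} by $V_\star$.
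From~\eqref{eq:ReducedEnergy} and Lemma~\ref{lem:Meridian},
\begin{equation}\label{eq:EStar}
  E_\star := Q[U_\star] = k A_L |S^{n-2}| = \min \left\{ Q[U] : U \in H_1 \oplus H_2, \ |U| = 1 \right\}.
\end{equation}

We end this section with an explicit form of Smith's non-existence result.
It is not used later, but it shows that the maps we construct cannot be rotationally symmetric when $L \geq 4$.

\begin{lemma}\label{lem:Smith}
  Let $n \geq 3$ and $L \geq 4$, and let $O(n)$ act on the variables $(z, x)$.
  Then there is no smooth, surjective, $O(n)$-equivariant harmonic map $S^n \rightarrow \cE^n_L$.
\end{lemma}

\begin{proof}
  Suppose there is one, and write $y = \cos\sigma$.
  Then $(U_1, U_3) = \alpha(\sigma) (z, x)/|(z, x)|$ and $U_2 = b(\sigma)$, with $\alpha = 0$ at both poles.
  Set $T := ((\alpha')^2 + L^2 (b')^2) \sin^2\sigma$.
  From~\eqref{eq:System},
  \begin{equation*}
    \left( (n-1) \alpha^2 - T \right)' = 2 (n-2) T \cot\sigma.
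  \end{equation*}
  Integrating from the nearer pole gives $T \leq (n-1)\alpha^2$.
  Hence $V \leq 2(n-1)/\sin^2\sigma$ by~\eqref{eq:Potential}.
  On $(0, \pi/2)$ the function $h := \cos\sigma \, (\sin\sigma)^{-1/2}$ therefore satisfies
  \begin{equation*}
    -\Delta h = \left( \frac{2n - 5}{4 \sin^2\sigma} + \frac{2n - 1}{4} \right) h > \frac{V}{L^2} h.
  \end{equation*}
  By surjectivity $b$ has a zero.
  After reflections, we may assume that $b > 0$ on $[0, \sigma_1)$ and $b(\sigma_1) = 0$, where $\sigma_1 \leq \pi/2$.
  Then $(b h' - h b') \sin^{n-1}\sigma$ tends to zero as $\sigma \searrow 0$, is strictly decreasing on $(0, \sigma_1)$, and is non-negative at $\sigma_1$.
  This is impossible.
\end{proof}

\section{Critical points of the penalised energy}\label{sect:Penalised}
Fix a smooth convex function $\Psi$ with $\Psi(t) = \frac{1}{2}(1 - t)^2$ for $t \leq 2$ and $\Psi''(t) = 0$ for $t \geq 3$.
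For $\eps > 0$ we define
\begin{equation*}
  E_\eps[U] := Q[U] + \eps^{-2} \int \Psi(|U|^2) \text{ for } U \in H.
\end{equation*}
The function $U \mapsto \Psi(|U|^2)$ has bounded second derivatives, so $E_\eps \in C^2(H)$.
Its critical points are smooth and solve~\eqref{eq:System} with $V = -\eps^{-2} \Psi'(|U|^2)$.
With the same $V$, at any $U \in H$,
\begin{equation}\label{eq:Hessian}
  \frac{1}{2} D^2 E_\eps[U](Y, Y) = Q[Y] - \int V |Y|^2 + 2\eps^{-2} \int \Psi''(|U|^2) \ip{U}{Y}^2.
\end{equation}
At a critical point we have
\begin{equation}\label{eq:LaplaceNorm}
  \Delta |U|^2 = 2 |\nabla U|^2 - 2 m(U) V.
\end{equation}
As $V < 0$ where $|U| > 1$, the maximum principle gives $|U| \leq 1$.
Testing~\eqref{eq:System} with $U$, we conclude that
\begin{equation}\label{eq:EnergyIdentity}
  V = \eps^{-2} (1 - |U|^2) \geq 0 \quad \text{and} \quad E_\eps[U] = \frac{1}{2} \int V (1 + |U|^2).
\end{equation}

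Fix an orthonormal basis of the real Hilbert space $H_3$, and let $\Pi_j$ be the projection onto the span of its first $j$ elements.
We set
\begin{equation*}
  \ell_j := \inf \left\{ E_{1/j}[U] : U \in H, \ \Pi_j U_3 = 0 \right\}.
\end{equation*}
Clearly $\ell_j \leq E_\star$.
Any weak limit of almost minimisers as $j \rightarrow \infty$ has $U_3 = 0$ and $|U| = 1$.
Hence~\eqref{eq:EStar} and lower semicontinuity give
\begin{equation}\label{eq:LevelsConverge}
  \ell_j \rightarrow E_\star \text{ as } j \rightarrow \infty.
\end{equation}
The goal of this section is the following existence result.

\begin{theorem}\label{thm:Penalised}
  For each $j \in \N$ there are $c_j < E_\star$ and $\eps_j \in (0, 1/j]$ such that, for $\eps \in (0, \eps_j]$, $E_\eps$ has a critical point $U \in \cK$ with the following properties:
  \begin{enumerate}[(i)]
  \item
    $\ell_j \leq E_\eps[U] \leq c_j$;
  \item
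    $Q[Y] \geq \int V |Y|^2$ for all $Y \in H_1 \oplus H_2$; and
  \item
    the Morse index of $U$ in $H$ is at most $j$.
  \end{enumerate}
\end{theorem}

We need two preparatory lemmas.
The first provides a sphere of maps with energy below $E_\star$.

\begin{lemma}\label{lem:TestSphere}
  For each $j \in \N$ there are $c_j < E_\star$ and a $j$-dimensional sphere $S$, centred at the origin of a $(j+1)$-dimensional subspace of $H_3$, with the following property.
  Every $F \in S$ is the third component of some $U \in \cK$ with $|U| = 1$ and $Q[U] \leq c_j$.
\end{lemma}

\begin{proof}
  By~\eqref{eq:KeyInequality} the link $(\varphi, 0)$ is unstable, with $\psi = (0, 0, a)$.
  For this $\psi$ and $U = U_\star$, the maps constructed in Lemma~\ref{lem:InfiniteIndex} have the form $(0, 0, \zeta_i \xi)$, where the $\zeta_i$ are real, invariant, and Lipschitz.
  For small $\zeta$ in the span of $\zeta_0, \dots, \zeta_j$ we set
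  \begin{equation*}
    U_\zeta := (1 - \zeta^2)^{1/2} U_\star + (0, 0, \zeta\xi) \in \cK.
  \end{equation*}
  Then $|U_\zeta| = 1$, and the equation for $U_\star$ gives
  \begin{equation*}
    Q[U_\zeta] = E_\star + Q[(0, 0, \zeta\xi)] - \int V_\star \zeta^2 + O(\|\zeta\|^4).
  \end{equation*}
  The quadratic term is negative definite, so any sufficiently small sphere will do.
\end{proof}

The second lemma eliminates the first two components.
To make this reduction smooth we add a small linear term.
For $\eta > 0$ and $F \in H_3$ we set
\begin{equation*}
  E_{\eps, \eta}[U] := E_\eps[U] - 2\eta \int \ip{(z^k, y, 0)}{U}
  \quad \text{and} \quad
  J[F] := \inf_{v \in H_1 \oplus H_2} E_{\eps, \eta}[v + F].
\end{equation*}
Note that $J$ is even, and that
\begin{equation}\label{eq:Forcing}
  |E_{\eps, \eta}[U] - E_\eps[U]| \leq C \eta \, Q[U]^{1/2}.
\end{equation}

\begin{lemma}\label{lem:Reduction}
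  The infimum defining $J[F]$ is attained at a unique $v(F)$.
  The map $U = v(F) + F$ lies in $\cK$, and $Q[Y] - \int V|Y|^2$ is positive definite on $H_1 \oplus H_2$, where $V = -\eps^{-2}\Psi'(|U|^2)$.
  Moreover, $J \in C^2(H_3)$, and for $Y \in H$ we have
  \begin{equation*}
    D E_{\eps, \eta}[U](Y) = DJ[F](Y_3) \quad \text{and} \quad D^2 E_\eps[U](Y, Y) \geq D^2 J[F](Y_3, Y_3).
  \end{equation*}
\end{lemma}

\begin{proof}
  A minimiser $v$ exists by the direct method.
  Replacing $a$ by $|a|$ and $b$ by $|b| \sgn y$ leaves $E_\eps$ unchanged.
  It strictly increases $\int (|z|^k a + yb)$, unless $U = v + F$ is already in $\cK$.
  Hence $U \in \cK$.

  For $i \in \{1, 2\}$ let $\lambda_i$ be the minimum of $Q[Y] - \int V |Y|^2$ over $Y \in H_i$ with $\|Y\|_{L^2} = 1$.
  The function $V$ is bounded, and by the same replacement the minimum is attained at some $Y \in \cK$.
  Testing the Euler--Lagrange equation of $v$ with $Y$ gives
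  \begin{equation*}
    \lambda_i \int \ip{Y}{U} = \eta \int \ip{(z^k, y, 0)}{Y} > 0.
  \end{equation*}
  Since $\ip{Y}{U} \geq 0$, we get $\lambda_i > 0$.
  Thus $Q[Y] - \int V|Y|^2$ is coercive on $H_1 \oplus H_2$.

  Now let $v$ be any critical point of $E_{\eps, \eta}[\,\cdot + F]$ whose $V$ has this coercivity property.
  The convexity of $\Psi$ gives
  \begin{equation*}
    E_{\eps, \eta}[v + Y + F] - E_{\eps, \eta}[v + F] \geq Q[Y] - \int V |Y|^2 \text{ for } Y \in H_1 \oplus H_2,
  \end{equation*}
  so $v$ is the only minimiser.
  By~\eqref{eq:Hessian} the Hessian in $v$ is coercive, and the implicit function theorem gives a $C^1$ branch of critical points for nearby $F$.
  Along this branch $V$ varies continuously in $L^{n/2}$, so coercivity persists and the branch consists of the minimisers.
  Hence $F \mapsto v(F)$ is $C^1$.
  The formula for $DJ$ follows, and it shows that $J \in C^2$.
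  Differentiating again, $D^2 J[F](Y_3, Y_3)$ is the minimum of $D^2 E_\eps[U](Y, Y)$ over all $Y$ with the given third component.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Penalised}]
  Take $S$ and $c_j$ from Lemma~\ref{lem:TestSphere}.
  The Borsuk--Ulam theorem shows that $S$ meets $\ker\Pi_j$, so $\ell_j \leq c_j$.
  By~\eqref{eq:LevelsConverge} there is an $i \geq j$ with $\ell_i > c_j$.
  We set $\eps_j := 1/i$, and fix $\eps \leq \eps_j$.

  Let $0 < \delta < (\ell_i - c_j)/4$.
  By~\eqref{eq:Forcing} and Lemma~\ref{lem:TestSphere}, we can choose $\eta \in (0, \delta)$ so that
  \begin{equation}\label{eq:Geometry}
    J[0] > c_j + 3\delta, \quad J \leq c_j \text{ on } S, \quad \text{and} \quad J \geq \ell_j - \delta \text{ on } \ker\Pi_j.
  \end{equation}
  For $N \geq j$ let $X_N \subset H_3$ be the span of $S$ and the first $N$ basis elements.

  {\bf Step 1.}
  We find approximate critical points in $X_N$.
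  The function $J$ descends to the manifold $M := (X_N \setminus \{0\})/\{\pm 1\}$.
  By coercivity and~\eqref{eq:Geometry}, $\{J \leq c_j + 3\delta\}$ is a compact subset of $M$.
  Choose a smooth Morse function $\tilde{J}$ on $M$ within $\delta$ of $J$ in $C^2$.
  We claim that $\tilde{J}$ has a critical point of index at most $j$ with value in $[\ell_j - 3\delta, c_j + 2\delta]$.

  Suppose not, and pick regular values $\alpha \in (\ell_j - 3\delta, \ell_j - 2\delta)$ and $\beta \in (c_j + \delta, c_j + 2\delta)$.
  Up to homotopy, the compact set $\{\tilde{J} \leq \beta\}$ is obtained from $\{\tilde{J} \leq \alpha\}$ by attaching cells of dimension greater than $j$, see~\cite[Section 3]{Milnor63}.
  Hence the inclusion of the $j$-dimensional space $S/\{\pm 1\}$ is homotopic in $M$ to a map into $\{\tilde{J} \leq \alpha\}$.
  Lifting the homotopy gives an odd map from $S$ into $\{J < \ell_j - \delta\}$.
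  By~\eqref{eq:Geometry}, its composition with $\Pi_j$ is an odd map from $S$ into $\R^j \setminus \{0\}$.
  This contradicts the Borsuk--Ulam theorem.

  Let $F \in X_N$ represent the critical point just found, and set $U := v(F) + F \in \cK$.
  Then $E_{\eps, \eta}[U] \in [\ell_j - 4\delta, c_j + 3\delta]$.
  By Lemma~\ref{lem:Reduction}, the restriction of $DE_{\eps, \eta}[U]$ to $H_1 \oplus H_2 \oplus X_N$ has norm at most $\delta$.
  By the same lemma, $D^2 E_\eps[U] \geq -\delta Q$ on a subspace of $H_1 \oplus H_2 \oplus X_N$ of codimension at most $j$.

  {\bf Step 2.}
  We let $\delta \rightarrow 0$ and $N \rightarrow \infty$.
  The maps $U^N$ from Step~1 are bounded in $H$.
  A subsequence converges weakly in $H$ and strongly in $L^2$ to some $U \in \cK$.
  Since $\Psi'$ is bounded, the potentials satisfy $V^N U^N \rightarrow VU$ in $L^2$, and so $U$ is a critical point of $E_\eps$.
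  Moreover,
  \begin{equation*}
    Q[U^N] = \int V^N |U^N|^2 + o(1) \rightarrow \int V |U|^2 = Q[U],
  \end{equation*}
  so the convergence is strong.
  Properties (i) and (ii) follow.

  If (iii) failed, then by density $D^2 E_\eps[U]$ would be negative definite on a $(j+1)$-dimensional subspace of some $H_1 \oplus H_2 \oplus X_{N_0}$.
  As $E_\eps \in C^2(H)$, this contradicts Step~1 for large $N$.
\end{proof}

\section{The first two components do not vanish}\label{sect:NonVanishing}
The sign conditions defining $\cK$ are only useful if $a$ and $b$ survive as $\eps \rightarrow 0$.
This is a real concern when $L$ is large, since $b$ then carries a large weight in the energy.
In this section we show that both survive once $j$ is large.
The idea is to test property (ii) of Theorem~\ref{thm:Penalised} with $U_\star$, which forces $V$ to be close to $V_\star$.

\begin{theorem}\label{thm:NonVanishing}
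  There are $j_0 \in \N$ and $\delta_0 > 0$ such that, for $j \geq j_0$ and $\eps \leq \eps_j$, every critical point given by Theorem~\ref{thm:Penalised} satisfies $\|U_1\|_{L^2} \geq \delta_0$ and $\|U_2\|_{L^2} \geq \delta_0$.
\end{theorem}

\begin{proof}
  Otherwise there are such critical points $U^j$, with $j \rightarrow \infty$ along a sequence, for which $U^j_1$ or $U^j_2$ tends to zero in $L^2$.
  We may assume that $U^j$ converges weakly in $H$ to a map $U^\infty$.
  Then $|U^\infty| = 1$, and one of $U^\infty_1$ and $U^\infty_2$ vanishes identically.

  Let $V^j$ be the potential of $U^j$, and consider the bilinear form
  \begin{equation*}
    B_j(Y, Y') := Q(Y, Y') - \int V^j \ip{Y}{Y'} \text{ on } H_1 \oplus H_2.
  \end{equation*}
  We have $0 \leq B_j(Y, Y) \leq Q[Y]$.
  By~\eqref{eq:EnergyIdentity}, $\int V^j \geq E_\eps[U^j] \geq \ell_j$.
  Since $|U_\star| = 1$, it follows that
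  \begin{equation*}
    B_j(U_\star, U_\star) = E_\star - \int V^j \leq E_\star - \ell_j.
  \end{equation*}
  For invariant $\zeta \in C_c^\infty(S^n \setminus \Sigma)$, the equation for $U_\star$ and the Cauchy--Schwarz inequality for $B_j$ give
  \begin{equation*}
    \left| \int (V_\star - V^j) \zeta \right| = |B_j(U_\star, \zeta U_\star)| \leq (E_\star - \ell_j)^{1/2} \, Q[\zeta U_\star]^{1/2}.
  \end{equation*}
  Let $Y \in H$ be smooth with compact support in $S^n \setminus \Sigma$, and take $\zeta = \ip{U^j}{Y}$.
  Then $Q[\zeta U_\star]$ is bounded, so by~\eqref{eq:LevelsConverge},
  \begin{equation*}
    Q(U^j, Y) = \int V^j \ip{U^j}{Y} = \int V_\star \ip{U^j}{Y} + o(1).
  \end{equation*}
  Thus $U^\infty$ solves the linear system $-d_i \Delta U^\infty_i = V_\star U^\infty_i$ on $S^n \setminus \Sigma$, and it is smooth there.

  At the point $(z, y, x) = (1, 0, 0)$ equivariance gives $U^\infty_2 = 0$ and $U^\infty_3 = 0$, so $|U^\infty_1| = 1$.
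  At $(0, 1, 0)$ it gives $U^\infty_1 = 0$ and $U^\infty_3 = 0$, so $|U^\infty_2| = 1$.
  Neither component vanishes identically, which is a contradiction.
\end{proof}

\section{Convergence away from \texorpdfstring{$\Sigma$}{Sigma}}\label{sect:AwayFromSigma}
We fix $j \geq j_0$.
Let $U^\eps$ be critical points given by Theorem~\ref{thm:Penalised}, with potentials $V^\eps$ and energy densities
\begin{equation*}
  e_\eps := |\nabla U^\eps|_L^2 + \frac{1}{2} \eps^2 (V^\eps)^2.
\end{equation*}
We restrict to a sequence $\eps \rightarrow 0$ along which $U^\eps$ converges weakly in $H$ to some $U \in \cK$.
Note that $|U| = 1$.
The properties of this limit that we need are collected in the following theorem.

\begin{theorem}\label{thm:Limit}
  The map $U$ is smooth and harmonic on $S^n \setminus \Sigma$.
  With $V$ given by~\eqref{eq:Potential}, we have:
  \begin{enumerate}[(i)]
  \item
    $e_\eps \rightarrow |\nabla U|_L^2$ in $L^1(S^n)$, and hence $\ell_j \leq Q[U] \leq c_j$;
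  \item
    $\int_{\{s < r\}} |\nabla U|^2 \leq Cr$ for all $r > 0$;
  \item
    $\int V \zeta^2 \leq Q[\zeta U_\star]$ for all invariant $\zeta \in C_c^\infty(S^n \setminus \Sigma)$; and
  \item
    there do not exist $j + 1$ Lipschitz maps $Y \in H$, with disjoint compact supports in $S^n \setminus \Sigma$, each satisfying $\ip{Y}{U} = 0$ and $Q[Y] < \int V|Y|^2$.
  \end{enumerate}
\end{theorem}

Our first lemma consists of standard estimates, compare~\cite{Schoen84, CS89}.
We check that they are not affected by the unequal weights $d_i$.

\begin{lemma}\label{lem:SmallEnergy}
  There is an $\eta_0 > 0$ such that, for concentric geodesic balls with radii $r \leq R \leq 1$:
  \begin{enumerate}[(i)]
  \item
    $r^{2-n} \int_{B_r} e_\eps \leq C R^{2-n} \int_{B_R} e_\eps$; and
  \item
    if $R^{2-n} \int_{B_R} e_\eps \leq \eta_0$, then $e_\eps \leq C R^{-2}$ on $B_{R/2}$.
  \end{enumerate}
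  The same holds for $|\nabla U|_L^2$ whenever $U$ is a smooth harmonic map on $B_R$.
\end{lemma}

\begin{proof}
  The statement for harmonic maps is classical~\cite{Schoen84}.
  For the penalised equation we drop the index $\eps$.
  The tensor $e \, g_{S^n} - 2 \sum_i d_i \, dU_i \otimes dU_i$ is divergence free and the penalty term is non-negative.
  Testing with the radial vector field gives (i) in the usual way.

  Since $\eps^2 V = 1 - |U|^2$, Bochner's formula and~\eqref{eq:LaplaceNorm} give
  \begin{equation*}
    \Delta |\nabla U|_L^2 \geq -2V |\nabla U|^2 + \eps^2 |\nabla V|^2
    \quad \text{and} \quad
    \frac{\eps^2}{2} \Delta V^2 \geq -2V |\nabla U|^2 + 2 m(U) V^2.
  \end{equation*}
  Hence $\Delta e \geq -4V|\nabla U|^2 + 2m(U) V^2$.
  Where $|U|^2 \geq 1/2$ we have $m(U) \geq c$.
  Elsewhere $\eps^2 V > 1/2$, and so $V \leq 4e$.
  In both cases $\Delta e \geq -Ce^2$.

  Let $2\rho(P)$ be the distance from $P$ to $\p B_{3R/4}$, and let $P$ maximise $\rho^2 e$ over $B_{3R/4}$.
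  Then $e \leq 4e(P)$ on $B_{\rho(P)}(P)$.
  Suppose that $\rho(P)^2 e(P) \geq 1$.
  The mean value inequality on the ball of radius $e(P)^{-1/2}$ about $P$, together with (i), gives $e(P) \leq C \eta_0 e(P)$.
  This is false for small $\eta_0$.
  Therefore $\rho^2 e < 1$, which proves (ii).
\end{proof}

The sign conditions give us small energy away from $\Sigma$, with no restriction on the dimension.

\begin{lemma}\label{lem:GradientBound}
  As $\eps \rightarrow 0$, the densities $e_\eps$ are uniformly bounded on each compact subset of $S^n \setminus \Sigma$.
\end{lemma}

\begin{proof}
  Let $P = (z_0, y_0, x_0) \notin \Sigma$.
  If $y_0 \neq 0$, we set $h^\eps := U^\eps_2 \sgn y_0$ and $\Omega := \{y y_0 > 0\}$.
  Otherwise $z_0 = |z_0| e^{i\theta_0} \neq 0$, and we set
  \begin{equation*}
    h^\eps := \ip{U^\eps_1}{e^{ik\theta_0}} \quad \text{and} \quad \Omega := \left\{ z \neq 0, \ |\theta - \theta_0| < \frac{\pi}{2k} \right\}.
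  \end{equation*}
  In either case $\Omega$ is a connected neighbourhood of $P$.
  On $\Omega$ we have $h^\eps \geq 0$ and $-d_i \Delta h^\eps = V^\eps h^\eps \geq 0$, for the appropriate $i$.

  The $L^2$ limit of $h^\eps$ is non-negative and superharmonic on $\Omega$.
  By Theorem~\ref{thm:NonVanishing} and equivariance it is not identically zero, so its integral over every ball in $\Omega$ is positive.
  The mean value inequality now gives $r_0 \in (0, 1)$ and $c > 0$ such that $h^\eps \geq c$ on $B_{r_0}(P)$ for all small $\eps$.

  By~\eqref{eq:LaplaceNorm} and $\eps^2 V^\eps \leq 1$, for a large constant $K$ we have
  \begin{equation*}
    \Delta \left( |U^\eps|^2 - K h^\eps \right) \geq 2 |\nabla U^\eps|^2 + V^\eps \geq c \, e_\eps \text{ on } B_{r_0}(P).
  \end{equation*}
  The function in brackets is uniformly bounded.
  The derivative of its mean over $\p B_r(P)$ is $|\p B_r|^{-1}$ times the integral of its Laplacian over $B_r(P)$.
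  Hence
  \begin{equation*}
    \int_0^{r_0} \left( r^{2-n} \int_{B_r(P)} e_\eps \right) \frac{dr}{r} \leq C.
  \end{equation*}
  So there is an $r_1 > 0$, independent of $\eps$, such that Lemma~\ref{lem:SmallEnergy}(ii) applies at $P$ with some $R \in [r_1, r_0]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Limit}]
  By Lemma~\ref{lem:GradientBound}, $U^\eps \rightarrow U$ locally uniformly on $S^n \setminus \Sigma$, and $U$ is locally Lipschitz there.
  By~\eqref{eq:EnergyIdentity}, $\int V^\eps \leq 2E_\star$.
  Hence, for $\chi \in C_c^\infty(S^n \setminus \Sigma)$,
  \begin{equation*}
    Q\left(U^\eps, \chi (U^\eps - U)\right) = \int \chi V^\eps \ip{U^\eps}{U^\eps - U} \rightarrow 0
    \quad \text{and} \quad
    \int \chi V^\eps (1 - |U^\eps|^2) \rightarrow 0.
  \end{equation*}
  Thus $U^\eps \rightarrow U$ in $W^{1,2}_{\mathrm{loc}}(S^n \setminus \Sigma)$, and $e_\eps \rightarrow |\nabla U|_L^2$ in $L^1_{\mathrm{loc}}(S^n \setminus \Sigma)$.
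  Passing to the limit in~\eqref{eq:LaplaceNorm} shows that $V^\eps \rightarrow |\nabla U|^2/m(U)$ weakly as measures on $S^n \setminus \Sigma$.
  So $U$ is a locally Lipschitz weak solution of~\eqref{eq:System} and~\eqref{eq:Potential} there, and it is smooth by elliptic regularity.

  For small $r$ the tube $\{s < r\}$ is covered by $Cr^{3-n}$ balls of radius $2r$.
  Lemma~\ref{lem:SmallEnergy}(i) therefore gives $\int_{\{s < r\}} e_\eps \leq Cr$.
  This proves (i) and (ii).
  Part (iii) is the limit of Theorem~\ref{thm:Penalised}(ii) with $Y = \zeta U_\star$.

  For (iv), given one such $Y$, we set
  \begin{equation*}
    Y^\eps := Y - |U^\eps|^{-2} \ip{Y}{U^\eps} U^\eps \in H.
  \end{equation*}
  Then $\ip{Y^\eps}{U^\eps} = 0$, and $Y^\eps \rightarrow Y$ uniformly and in $W^{1,2}$.
  By~\eqref{eq:Hessian},
  \begin{equation*}
    \frac{1}{2} D^2 E_\eps[U^\eps](Y^\eps, Y^\eps) \rightarrow Q[Y] - \int V |Y|^2 < 0.
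  \end{equation*}
  So $j + 1$ such maps with disjoint supports would contradict Theorem~\ref{thm:Penalised}(iii).
\end{proof}

\section{Non-constant links are unstable}\label{sect:Unstable}
This section concerns only ODE, and its purpose is to prove the following.

\begin{theorem}\label{thm:Unstable}
  For each $L > 0$ there is a $k_0(L) \in \N$, with $k_0(L) = 1$ for $L \leq 1$, such that every non-constant link is unstable, provided that $\F = \CC$ or $k \geq k_0(L)$.
\end{theorem}

Let $\Phi = (a e^{ik\theta}, b, f)$ be a non-constant link.
We regard $a$, $b$, and $f$ as functions of $t := k\tau \in \R$.
Then~\eqref{eq:Link} becomes a system which does not involve $k$:
\begin{equation}\label{eq:ODE}
  \left\{
  \begin{aligned}
    &a'' = (1 - q) a, \qquad L^2 b'' = -q b, \qquad f'' = -q f,
    \\
    &q := k^{-2} W \sech^2\tau = \frac{(a')^2 + (b')^2 + |f'|^2 + a^2}{m(\Phi)}.
  \end{aligned}
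  \right.
\end{equation}
As $\Phi$ is smooth at the poles, $a$, $a'$, $b'$, and $f'$ decay exponentially when $t \rightarrow \pm\infty$.
The quantity $(a')^2 + L^2 (b')^2 + |f'|^2 - a^2$ is conserved, and hence
\begin{equation}\label{eq:Conformal}
  (a')^2 + L^2 (b')^2 + |f'|^2 = a^2.
\end{equation}
In particular $a \not\equiv 0$.
Since $a \geq 0$ solves a linear second-order ODE, we get $a > 0$, and so $q > 0$.

The first lemma covers all even dimensions.

\begin{lemma}\label{lem:Complex}
  If $\F = \CC$, or if $f \equiv 0$, then $\Phi$ is unstable.
\end{lemma}

\begin{proof}
  In both cases there is a unit $\nu \in \F$ with $\ip{\nu}{f} \equiv 0$.
  This is clear if $f \equiv 0$.
  If $\F = \CC$, then the real and imaginary parts of $f$ solve the same real equation in~\eqref{eq:ODE}.
  Their Wronskian is constant and tends to zero at infinity, so they are linearly dependent, and $\nu$ exists.

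  The map $\psi := (0, 0, \nu a)$ is equivariant, Lipschitz, and orthogonal to $\Phi$.
  By~\eqref{eq:KeyInequality}, $I[\psi] < 0$.
\end{proof}

From now on $\F = \R$.
As $a$ and $f$ are even,~\eqref{eq:Conformal} and the sign of $b$ give
\begin{equation}\label{eq:Slope}
  L b'(0) = a(0) > 0.
\end{equation}
It follows that $b$ is positive, concave, and increasing on $(0, \infty)$.

\begin{lemma}\label{lem:Oblate}
  If $L \leq 1$ then $f \equiv 0$.
\end{lemma}

\begin{proof}
  Suppose that $f \not\equiv 0$.
  Since $\int_\R qf = 0$ and $f$ is even, $f(t_1) = 0$ for some $t_1 > 0$.
  Integrating by parts and using~\eqref{eq:ODE},
  \begin{equation*}
    \int_{t_1}^\infty b^2 \left( \left( f/b \right)' \right)^2
    = \int_{t_1}^\infty \left( (f')^2 - L^{-2} q f^2 \right)
    = (1 - L^{-2}) \int_{t_1}^\infty q f^2 \leq 0.
  \end{equation*}
  Hence $f/b$ is constant on $[t_1, \infty)$, and the constant is zero.
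  Uniqueness for the linear ODE gives $f \equiv 0$, a contradiction.
\end{proof}

For $L > 1$ we first obtain bounds that hold for all non-constant links.

\begin{lemma}\label{lem:Uniform}
  If $L > 1$ then there is a $\gamma(L) > 0$, depending only on $L$, such that
  \begin{equation*}
    \int_\R a^2 \, dt \leq 2(1 + L^2) \quad \text{and} \quad \int_\R a^2 (b')^2 \, dt \geq \gamma(L).
  \end{equation*}
\end{lemma}

\begin{proof}
  We have $L^{-2} \leq m(\Phi) \leq 1$.
  By~\eqref{eq:Conformal}, $a^2 \leq q \leq 2L^2 a^2$ and $|a'| \leq a$.
  For $T > 0$, the monotonicity and concavity of $b$ give
  \begin{equation*}
    b(T) \int_T^\infty q \leq \int_T^\infty qb = L^2 b'(T) \leq \frac{L^2 b(T)}{T}.
  \end{equation*}
  Hence $\int_T^\infty a^2 \leq L^2/T$.
  Taking $T = 1$ and using $a \leq 1$ proves the first bound.

  Let $a$ attain its maximum at $t_0 \geq 0$.
  Then $q(t_0) \geq 1$, and so $a(t_0)^2 \geq 1/(2L^2)$.
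  Also $a(t) \geq a(t_0) e^{-|t - t_0|}$ for all $t$.
  Thus $\int_{t_0}^\infty a^2 \geq 1/(4L^2)$, which forces $t_0 \leq 4L^4$.
  It follows that $a(0)$ has a positive lower bound depending only on $L$.
  By~\eqref{eq:Slope} the same is true of $b'(0)$.
  Since $|a'| \leq 1$ and $|b''| \leq 2$, the second bound follows by integrating near $t = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Unstable}]
  By Lemmas~\ref{lem:Complex} and~\ref{lem:Oblate}, only the case $\F = \R$ and $L > 1$ remains.
  Write $(a, f) = h (\sin\beta, \cos\beta)$, where $0 < h \leq 1$ and $0 < \beta < \pi$.
  We set
  \begin{equation*}
    \psi := \sin\beta \left( f e^{ik\theta}, 0, -a \right) = \frac{(f \Phi_1, 0, -|\Phi_1|^2)}{(|\Phi_1|^2 + f^2)^{1/2}}.
  \end{equation*}
  The last expression is a Lipschitz function of $(\Phi_1, f)$, so $\psi$ is Lipschitz on $S^2$.
  It is also equivariant and orthogonal to $\Phi$, and $|\psi| = a$.
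  Integrating by parts and using~\eqref{eq:ODE},
  \begin{equation*}
    \frac{1}{2\pi k} \int_{S^2} \left( |\nabla\psi|_L^2 - W |\psi|^2 \right)
    = \int_\R h^2 \left( (\beta')^2 \cos^2\beta + \sin^2\beta \cos 2\beta \right) dt.
  \end{equation*}
  We have $h^2 \beta' = f a' - a f'$, and so $(h^2\beta')' = h^2 \sin\beta \cos\beta$.
  Multiplying this by $\sin\beta\cos\beta$ and integrating gives
  \begin{equation*}
    \int_\R h^2 \sin^2\beta \cos^2\beta \, dt = -\int_\R h^2 (\beta')^2 \cos 2\beta \, dt.
  \end{equation*}
  We combine these identities with~\eqref{eq:Conformal} and $\sin\beta \geq a$ to obtain
  \begin{align*}
    \frac{1}{2\pi k} \int_{S^2} \left( |\nabla\psi|_L^2 - W |\psi|^2 \right)
    &= \int_\R \sin^2\beta \left( h^2 (\beta')^2 - a^2 \right) dt
    \\
    &= -\int_\R \sin^2\beta \left( (h')^2 + L^2 (b')^2 \right) dt
    \leq -L^2 \gamma(L).
  \end{align*}
  Finally, $\int_{S^2} |\psi|_L^2 \leq 2\pi k^{-1} \int_\R a^2 \, dt$.
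  By Lemma~\ref{lem:Uniform},
  \begin{equation*}
    I[\psi] \leq -2\pi k L^2 \gamma(L) + \frac{\pi (1 + L^2)}{k}.
  \end{equation*}
  This is negative once $k$ exceeds a number that depends only on $L$.
\end{proof}

\begin{remark}\label{rem:Odd}
  Theorem~\ref{thm:Unstable} is the only obstacle to removing the restriction on $k$ from Theorem~\ref{thm:Odd}.
  We do not expect it to hold for $\F = \R$, $k = 1$, and large $L$.
  A formal calculation, which we have not made rigorous, suggests that a link made of two equatorial spheres joined by a thin neck then satisfies $I \geq 0$.
  Degree one in odd dimensions therefore seems to require a further idea.
\end{remark}

\section{The limits are smooth harmonic maps}\label{sect:Smooth}
In this section we show that the map $U$ of Theorem~\ref{thm:Limit} is smooth across $\Sigma$, and we compute its degree.
Let $Z$ be its profile.
We first show that every blow-up of $Z$ at the origin is a cone over a link.

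\begin{lemma}\label{lem:Tangent}
  Every sequence $r_i \searrow 0$ has a subsequence along which $Z^i(w) := Z(r_i w)$ converges in $C^\infty_{\mathrm{loc}}(\R^3 \setminus \{0\})$ to $\Phi(w/|w|)$, where $\Phi$ is a link.
\end{lemma}

\begin{proof}
  {\bf Step 1.}
  We show that weak limits are homogeneous.
  Set
  \begin{equation*}
    T(s) := \sin^2 s \int_{S^2} |\p_s Z|_L^2 \, d\omega
    \quad \text{and} \quad
    A(s) := \int_{S^2} \left( |\nabla_\omega Z|_L^2 + p |f|^2 \tan^2 s \right) d\omega.
  \end{equation*}
  We multiply~\eqref{eq:ReducedSystem} by $2 \sin^2 s \, \p_s Z_i$, sum over $i$, and integrate over $S^2$.
  Since $|Z| = 1$, the term containing $V$ drops out.
  For small $s$ we get
  \begin{equation*}
    (A - T)' = 2 (\cot s - p \tan s) T + \frac{2p \tan s}{\cos^2 s} \int_{S^2} |f|^2 \, d\omega \geq \frac{T}{s}.
  \end{equation*}
  By Theorem~\ref{thm:Limit}(ii), $\int_0^r (A + T) \, ds \leq Cr$ for small $r$.
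  So the monotone quantity $A - T$ stays bounded as $s \searrow 0$, and $T(s)/s$ is integrable near zero.
  It follows that the radial derivatives of $Z^i$ tend to zero in $L^2_{\mathrm{loc}}(\R^3 \setminus \{0\})$.
  Again by Theorem~\ref{thm:Limit}(ii), $Z^i$ is bounded in $W^{1,2}_{\mathrm{loc}}$.
  Hence a subsequence converges weakly to $Z^\infty(w) = \Phi(w/|w|)$, where $\Phi \in W^{1,2}(S^2)$.

  {\bf Step 2.}
  We show that the energy does not concentrate.
  We may assume that $|\nabla Z^i|^2 \, dw$ converges to a Radon measure $\mu$ on $\R^3 \setminus \{0\}$.
  For $\eta_1 > 0$ we define
  \begin{equation*}
    \cS := \left\{ w \neq 0 : \mu\left(\overline{B_\rho(w)}\right) \geq \eta_1 \rho \text{ for all } \rho \in (0, |w|/2) \right\}.
  \end{equation*}
  Let $P_i \in S^n$ have the coordinate $r_i w$, and let $R_i := r_i \rho/2$.
  By~\eqref{eq:ReducedEnergy},
  \begin{equation*}
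    R_i^{2-n} \int_{B_{R_i}(P_i)} |\nabla U|_L^2 \leq \frac{C}{\rho} \int_{B_\rho(w)} |\nabla Z^i|^2 + o(1).
  \end{equation*}
  We fix $\eta_1$ so small that Lemma~\ref{lem:SmallEnergy} bounds $|\nabla Z^i|$ uniformly near each $w \notin \cS$.
  Elliptic estimates for~\eqref{eq:ReducedSystem} then give smooth convergence away from $\cS$.
  The set $\cS$ is relatively closed and $G_0$-invariant.
  By Vitali's covering lemma it has locally finite one-dimensional Hausdorff measure.
  It therefore has zero $W^{1,2}$-capacity in $\R^3$, see~\cite[Section 4.7]{EG92}.

  Since $V \geq c |\nabla U|^2$, rescaling Theorem~\ref{thm:Limit}(iii) gives
  \begin{equation}\label{eq:MeasureBound}
    \int_{\R^3} \zeta^2 \, d\mu \leq C \int_{\R^3} \left( |\nabla\zeta|^2 + \frac{\zeta^2}{|w|^2} \right) dw
  \end{equation}
  for all invariant $\zeta \in C_c^\infty(\R^3 \setminus \{0\})$.
  Consider the part of $\cS$ in a closed annulus centred at the origin.
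  There are functions $\zeta$, supported in a slightly larger annulus and at least one on this part, with arbitrarily small $W^{1,2}$-norm.
  Averaging over $G_0$ makes them invariant.
  So~\eqref{eq:MeasureBound} gives $\mu(\cS) = 0$, and hence $\mu = |\nabla Z^\infty|^2 \, dw$.

  As $Z^\infty$ is homogeneous, $\rho^{-1} \mu(\overline{B_\rho(w)})$ is at most twice the energy of $\Phi$ on a disc in $S^2$ of radius $C\rho/|w|$.
  This tends to zero with $\rho$.
  Thus $\cS$ is empty and the convergence is smooth.
  The equation, the equivariance, and the sign conditions pass to the limit, so $\Phi$ is a link.
\end{proof}

We can now prove both main theorems at once.

\begin{proof}[Proof of Theorems~\ref{thm:Even} and~\ref{thm:Odd}]
  We take $k_0(L)$ from Theorem~\ref{thm:Unstable}.
  Under the hypotheses of either theorem, every non-constant link is unstable.
  Let $j \geq j_0$, and let $U$ be the map from Theorem~\ref{thm:Limit}.

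  First we prove smoothness.
  By Lemma~\ref{lem:InfiniteIndex} and Theorem~\ref{thm:Limit}(iv), no link arising in Lemma~\ref{lem:Tangent} is unstable.
  So all of them are constant, and hence $s |\nabla U| \rightarrow 0$ uniformly as $s \searrow 0$.
  For $P \in \Sigma$ we have $\int_{B_r(P)} s^{-2} \leq C r^{n-2}$, and therefore
  \begin{equation*}
    r^{2-n} \int_{B_r(P)} |\nabla U|_L^2 \rightarrow 0 \text{ as } r \searrow 0.
  \end{equation*}
  By Theorem~\ref{thm:Limit}(i) and Lemma~\ref{lem:SmallEnergy}(ii), the densities $e_\eps$ are uniformly bounded near $\Sigma$.
  Thus $U$ is Lipschitz on $S^n$.
  As $\Sigma$ has codimension three, $U$ solves~\eqref{eq:System} and~\eqref{eq:Potential} weakly on the whole sphere.
  By elliptic regularity it is smooth.

  Next we compute the degree.
  On $\Sigma$ equivariance gives $U = (0, 0, \lambda x)$ for a unit $\lambda \in \F$.
  Multiplying $U_3$ by $\lambda^{-1}$ is an isometry of the target, so we may assume that $\lambda = 1$.
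  Consider the homotopy
  \begin{equation*}
    (1 - t) U + t (z^k, y, x) \text{ for } t \in [0, 1].
  \end{equation*}
  Let $t > 0$.
  Since $U \in \cK$, the first component is non-zero where $z \neq 0$, and the second is non-zero where $y \neq 0$.
  On $\Sigma$ the homotopy is constantly equal to $(0, 0, x)$.
  So it never vanishes, and $U$ has the same degree as $(z^k, y, x)/|(z^k, y, x)|$, namely $k$.

  For each $j \geq j_0$ we have obtained a smooth harmonic map $(U_1, LU_2, U_3) : S^n \rightarrow \cE^n_L$ of degree $k$ with
  \begin{equation*}
    \ell_j \leq Q[U] \leq c_j < E_\star.
  \end{equation*}
  By~\eqref{eq:LevelsConverge}, a subsequence of these energies increases strictly to $E_\star = k A_L |S^{n-2}|$.
  Negative degrees follow by reflection, and degree zero is represented by the constant maps.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Almgren66}
F.~J. Almgren, Jr.
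\newblock Some interior regularity theorems for minimal surfaces and an extension of Bernstein's theorem.
\newblock {\em Ann. of Math. (2)}, 84:277--292, 1966.

\bibitem{Baldes84}
A.~Baldes.
\newblock Stability and uniqueness properties of the equator map from a ball into an ellipsoid.
\newblock {\em Math. Z.}, 185:505--516, 1984.

\bibitem{BP21}
R.~G. Bettiol and P.~Piccione.
\newblock Nonplanar minimal spheres in ellipsoids of revolution.
\newblock arXiv:2111.14995.

\bibitem{BC97}
P.~Bizo\'n and T.~Chmaj.
\newblock Harmonic maps between spheres.
\newblock {\em Proc. Roy. Soc. London Ser. A}, 453:403--415, 1997.

\bibitem{BS22}
V.~Branding and A.~Siffert.
\newblock Infinite families of harmonic self-maps of ellipsoids in all dimensions.
\newblock arXiv:2210.17240.

\bibitem{CS89}
Y.~Chen and M.~Struwe.
\newblock Existence and partial regularity results for the heat flow for harmonic maps.
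\newblock {\em Math. Z.}, 201:83--103, 1989.

\bibitem{CW01}
K.~Corlette and R.~M. Wald.
\newblock Morse theory and infinite families of harmonic maps between spheres.
\newblock {\em Comm. Math. Phys.}, 215:591--608, 2001.

\bibitem{EF91}
J.~Eells and M.~J. Ferreira.
\newblock On representing homotopy classes by harmonic maps.
\newblock {\em Bull. London Math. Soc.}, 23:160--162, 1991.

\bibitem{ER90}
J.~Eells and A.~Ratto.
\newblock Harmonic maps between spheres and ellipsoids.
\newblock {\em Internat. J. Math.}, 1:1--27, 1990.

\bibitem{ER93}
J.~Eells and A.~Ratto.
\newblock {\em Harmonic Maps and Minimal Immersions with Symmetries}.
\newblock Princeton University Press, 1993.

\bibitem{ES64}
J.~Eells and J.~H. Sampson.
\newblock Harmonic mappings of Riemannian manifolds.
\newblock {\em Amer. J. Math.}, 86:109--160, 1964.

\bibitem{EG92}
L.~C. Evans and R.~F. Gariepy.
\newblock {\em Measure Theory and Fine Properties of Functions}.
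\newblock CRC Press, 1992.

\bibitem{FHW26}
Y.~Fu, M.-C. Hong, and W.~Wang.
\newblock Harmonic self-maps of round spheres in every degree.
\newblock Preprint, arXiv:2612.28851, 2026.

\bibitem{Round26}
Harmonic representatives of prescribed degree on round spheres.
\newblock Preprint, arXiv:2612.31248, 2026.

\bibitem{HW99}
M.-C. Hong and C.~Wang.
\newblock On the singular set of stable-stationary harmonic maps.
\newblock {\em Calc. Var. Partial Differential Equations}, 9:141--156, 1999.

\bibitem{KS24}
M.~Karpukhin and D.~Stern.
\newblock Existence of harmonic maps and eigenvalue optimization in higher dimensions.
\newblock {\em Invent. Math.}, 236:713--778, 2024.

\bibitem{Milnor63}
J.~Milnor.
\newblock {\em Morse Theory}.
\newblock Princeton University Press, 1963.

\bibitem{Schoen84}
R.~Schoen.
\newblock Analytic aspects of the harmonic map problem.
\newblock In {\em Seminar on Nonlinear Partial Differential Equations}, pages 321--358. Springer, 1984.

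\bibitem{Smith75}
R.~T. Smith.
\newblock Harmonic mappings of spheres.
\newblock {\em Amer. J. Math.}, 97:364--385, 1975.

\end{thebibliography}
\end{document}
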